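# An elementary proof of the structure theorem for RCD spaces with an upper curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovitch, Kell and Ketterer proved that a space which is both RCD(K,N) and CAT(κ) is a manifold with boundary. Its interior is the regular set, is convex, and carries a continuous BV Riemannian metric. We give a short proof of the full theorem from the measure contraction inequality and textbook geometry and topology. The proof uses no splitting theorem and no structure theory of RCD or CAT spaces. It needs only MCP(K,N), and it shows that the Riemannian metric is locally Lipschitz.

## 1. Introduction

Throughout, $(X,d,m)$ is a complete separable metric space with a locally finite measure of full support. We exclude the trivial case of a single point. Geodesics are minimizing.

A point $p$ belongs to $\mathcal R_k$ if every Gromov–Hausdorff blow-up of $X$ at $p$ is $\mathbb R^k$, and $\mathcal R=\bigcup_k\mathcal R_k$. One may also require the limit measures to be multiples of Lebesgue measure. Both conventions occur in [KKK], and our proof covers both. The *geometric boundary* is defined inductively through spaces of directions; we recall it in Section 8.

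**Theorem.** *Let $(X,d,m)$ be CAT(κ) and satisfy RCD(K,N), or only the measure contraction property MCP(K,N), with $N<\infty$. Then $X$ is a topological $n$-manifold with boundary for some $n$, and the following hold.*

1. *$\operatorname{Int}X=\mathcal R_n$, this set has full measure, and $\mathcal R_k=\varnothing$ for $k\ne n$. In particular, $n$ is the geometric dimension of $X$.*
2. *$\mathcal R$ is geodesically convex. In fact, a geodesic that meets $\mathcal R$ lies in $\mathcal R$, except possibly for its endpoints.*
3. *Geodesics in $\mathcal R$ are locally extendible.*
4. *Distance coordinates give $\mathcal R$ a $C^{1,1}$ atlas, and $d$ is induced on $\mathcal R$ by a locally Lipschitz Riemannian metric. In particular, the atlas is $C^1$ and the metric is $\mathrm{BV}\cap C^0$.*
5. *The manifold boundary $\partial X$ equals the geometric boundary.*

### Previous results

For RCD spaces, with a $C^1$ atlas and a $\mathrm{BV}\cap C^0$ metric, this is Theorem 1.1 of Kapovitch–Kell–Ketterer [KKK]. The non-collapsed case is due to Kapovitch–Ketterer [KK]. The proof in [KKK] uses:

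- the splitting theorem, and stability of the curvature conditions under limits;
- Kleiner's dimension theory [Kl];
- Kramer's homotopy equivalence between punctured balls and spaces of directions [Kr];
- the geodesic extension theorem of Lytchak–Schroeder [LS];
- the DC structure theory of Lytchak–Nagano [LN], which supplies part 4.

Section 8 of [KKK] extends the topological conclusions to a class containing MCP spaces, by a further induction on dimension.

Two recent papers build on [KKK]. Fujioka–Tashiro [FT] prove the manifold structure and convexity of the interior for Busemann spaces with MCP, assuming non-collapse or the existence of a manifold point. They use continuity of tangent cones along geodesics, a rigidity theorem of Andreev, and a structure theorem of Magnabosco–Mondino–Rossi. Honda–Zhang [HZ, Theorem 1.2] show that the metric is locally Lipschitz for RCD spaces with an upper curvature bound and no boundary. They use the second-order calculus of RCD spaces.

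### What is new

The contribution is the proof, which uses none of the results above. It rests on two observations.

- **A mean value inequality for distance functions** (Lemma 3) follows in a few lines from measure contraction. It replaces both the splitting theorem and the DC theory.
- **One Euclidean tangent cone makes a whole ball a disc** (Proposition 5). The logarithm embeds the ball in $\mathbb R^n$, and invariance of domain shows that the image is strictly star-shaped. This gives the interior charts, the boundary charts and convexity together.

To my knowledge, the Lipschitz regularity in part 4 is new under MCP alone.

Several ideas are borrowed, though all are proved here. Lemma 1 and its proof come from [KK, Proposition 6.9]. The injectivity of the logarithm, the radial description of the boundary, and the comparison of scales in Proposition 8 follow ideas of [KKK]. Step 1 of Proposition 5 is an elementary relative of constructions in [Kl, Kr]. The averaged quadratic excess bound goes back to Colding–Naber [CN]. Playing convexity against Laplacian comparison is the idea behind [KK] and [HZ]. Distance coordinates are classical; see [Be, OS].

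## 2. Standard facts

All balls $B_r(x)$ are **closed**. We write $d_a=d(a,\cdot)$, and $\operatorname{avg}_B$ for the $m$-average over $B$. After rescaling, $X$ is CAT(1). For $d(a,x)<\pi$ and $t\in[0,1]$, let $\Phi^a_t(x)$ be the point of the geodesic $[a,x]$ at distance $t\,d(a,x)$ from $a$.

### Upper curvature bounds

Let $\Sigma_p$ be the completed space of directions of geodesics at $p$, and let $T_p=C(\Sigma_p)$ be the Euclidean cone over it. We call $T_p$ the *tangent cone*; it is $T_p^gX$ in [KKK]. On $T_p$ put $\langle\xi,\eta\rangle=|\xi||\eta|\cos\angle(\xi,\eta)$. Write $\uparrow_p^x$ for the direction of $[p,x]$, and set $\log_px=d(p,x)\uparrow_p^x$, with $\log_pp=0$. Two directions are *antipodes* if their angle is $\pi$.

The following facts hold in every CAT(1) space; see [BH, Chapters II.1 and II.3].

**(C1)** Geodesics of length less than $\pi$ are unique and depend continuously on their endpoints. Local geodesics of length at most $\pi$ are geodesics. Balls of radius at most $1$ are convex, and $d_a$ is convex on $B_1(a)$.

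**(C2)** By comparison with the sphere, the Lipschitz constant of $\Phi_t^a$ on $B_r(a)$, $r\le1$, is at most
$$\sin(tr)/\sin r\le\min\{1,(1+r^2)t\}.$$
Also $d(\log_ax,\log_ay)=\lim_{t\to0}d(\Phi^a_tx,\Phi^a_ty)/t$. Hence $\log_a$ is $(1+r^2)$-Lipschitz on $B_r(a)$.

**(C3)** (First variation.) If $0<d(a,x)<\pi$, the initial derivative of $d_a$ along a geodesic leaving $x$ with velocity $\xi$ is $-\langle\uparrow_x^a,\xi\rangle$.

**(C4)** (Nikolaev.) $\Sigma_p$ is CAT(1) and $T_p$ is CAT(0).

Convexity and first variation give
$$d_a(y)\ \ge\ d_a(x)-\langle\uparrow_x^a,\log_xy\rangle\qquad(x,y\in B_1(a),\ x\ne a).\tag{1}$$
In particular, two geodesics of total length at most $1$ that leave a point in antipodal directions form a geodesic.

### Lower Ricci bounds

CD(K,N), and hence RCD(K,N), implies MCP(K,N) [St, Ra]. An MCP(K,N) space is proper and geodesic. After weakening the constants and rescaling further, we may assume $N>1$ and $K=-(N-1)$. Then MCP gives, for compact $A\subset B_1(a)$ [Oh, Section 2],
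$$m(\Phi_t^aA)\ge\int_At\Big(\frac{\sinh(t\,d_a)}{\sinh d_a}\Big)^{N-1}dm .$$
Since $s^{-2}\sinh s$ decreases on $(0,1]$, we obtain, with $\nu=2N$,
$$m(\Phi^a_tA)\ge t^\nu m(A)\qquad(A\subset B_1(a)\text{ compact},\ 0<t\le1).\tag{M}$$
We make no further use of the Ricci bound.

Contracting $B_r(z)$ towards $x$ gives the doubling inequality
$$m(B_s(x))\ge(s/2r)^\nu\,m(B_r(z))\qquad(x\in B_r(z),\ 0<s\le r\le\tfrac12).\tag{2}$$
Let $S\subset X$ be a finite set with diameter $\Delta\le1/4$ and least mutual distance $s$. The balls $B_{s/3}(x)$, $x\in S$, are disjoint and lie in a ball of radius $2\Delta$. So
$$\#S\le(12\Delta/s)^\nu.\tag{3}$$
Finite subsets of $T_p$ are limits of rescaled finite subsets of small balls about $p$. Hence (3) holds in $T_p$ for all diameters, and $\Sigma_p$ is compact.

### Topology

We use invariance of domain, the Borsuk–Ulam theorem, and the following form of Brouwer's theorem. Here $D$ is the closed unit ball of $\mathbb R^n$.

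**(B)** If $f:D\to\mathbb R^n$ is continuous and $|f(\xi)-\xi|\le\frac12$ for all $\xi$, then $f(D)\supset\frac12D$.

Indeed, for $|\eta|\le\frac12$, the self-map $\xi\mapsto\eta+\xi-f(\xi)$ of $D$ has a fixed point.

## 3. Three consequences of measure contraction

**Lemma 1.** *Two geodesics of equal length that share a nontrivial initial segment coincide. In particular, $\Phi^a_t$ is injective for $t>0$.*

*Proof.* Otherwise there are unit speed geodesics $\gamma,\sigma:[-l,l]\to X$, with $l\le1/4$, that agree on $[-l,0]$, while $x=\gamma(h)$ and $y=\sigma(h)$ differ for arbitrarily small $h>0$. Put $z=\gamma(0)$ and take $0<s<d(x,y)/2$.

By (C2), the contractions with ratio $(l-h)/l$ towards $\gamma(l)$ and $\sigma(l)$ map $B_s(z)$ into $B_s(x)$ and $B_s(y)$ respectively. The contraction with ratio $l/(l+h)$ towards $\gamma(-l)$ maps both of these disjoint balls into $B_s(z)$. So (M) gives
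$$m(B_s(z))\ge2\Big(\frac{l-h}{l+h}\Big)^\nu m(B_s(z)),$$
which is false for small $h$. ∎

Define
$$G=\{p\in X:\text{ every direction in }\Sigma_p\text{ has an antipode}\}.$$
We will show that $G$ is the manifold interior, the regular set, and the complement of the geometric boundary. Since $\Sigma_p$ is compact, the directions that have an antipode form a closed set. So $p\in G$ as soon as they are dense.

**Lemma 2.** *$G$ has full measure. In particular, it is dense.*

*Proof.* The set $\Phi_t^a(B_1(a))\subset B_1(a)$ has measure at least $t^\nu m(B_1(a))$. Letting $t\to1$, we see that almost every $p\in B_1(a)\setminus\{a\}$ is an interior point of a geodesic from $a$. For such $p$, the direction $\uparrow_p^a$ has an antipode.

Let $a$ range over a countable dense subset of $X$. For almost every $p$, all the directions $\uparrow_p^a$ with $0<d(a,p)\le1$ have antipodes. These directions are dense in $\Sigma_p$, because $\log_p$ is continuous. ∎

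**Lemma 3 (mean value inequality).** *If $0<d(a,z)\le\frac12$ and $0<r\le\frac12$, then*
$$\operatorname{avg}_{B_r(z)}d_a\ \le\ d_a(z)+\frac{\nu r^2}{2\,d_a(z)}.$$

*Proof.* Put $B=B_r(z)$ and $\varphi=\max\{r^2-d_z^2,0\}$. Applying (M) to the superlevel sets of $\varphi\circ\Phi_t^a$ in $B$ gives
$$\int_B\varphi\circ\Phi^a_t\,dm\le t^{-\nu}\int_B\varphi\,dm.$$
We have $\varphi\ge r^2-d_z^2$ everywhere, with equality on $B$. Therefore
$$\int_B\big(d_z^2-d_z^2\circ\Phi_t^a\big)\,dm\le(t^{-\nu}-1)\,r^2\,m(B).$$
Divide by $1-t$ and let $t\to1$. First variation and bounded convergence give
$$2\int_B\langle\log_xa,\log_xz\rangle\,dm(x)\le\nu r^2m(B).$$
Finally, by (1),
$$\langle\log_xa,\log_xz\rangle\ge d_a(x)\big(d_a(x)-d_a(z)\big)\ge d_a(z)\big(d_a(x)-d_a(z)\big).\qquad∎$$

## 4. Euclidean tangent cones

**Lemma 4.** *If $p\in G$, then $T_p$ is a finite-dimensional Euclidean space with inner product $\langle\cdot,\cdot\rangle$.*

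*Proof.* For $\xi\in T_p$ write $\ell_\xi=\langle\xi,\cdot\rangle$. If $v\in\Sigma_p$, then $\ell_v=\lim_{s\to\infty}\big(s-d(sv,\cdot)\big)$. So $\ell_v$ is 1-Lipschitz, and it is concave because $T_p$ is CAT(0).

Let $w$ be an antipode of $v$, and put $h=-\ell_v-\ell_w$. Then $h\ge0$, since $\angle(v,\xi)+\angle(\xi,w)\ge\pi$. We claim that $h=0$.

Given $\varepsilon>0$, choose $a,b\in B_{1/2}(p)\setminus\{p\}$ whose directions from $p$ are within $\varepsilon$ of $v$ and $w$. By (1),
$$h\circ\log_p\le\big(d_a-d_a(p)\big)+\big(d_b-d_b(p)\big)+2\varepsilon r\quad\text{on }B_r(p).$$
Since $\varepsilon$ is arbitrary, Lemma 3 shows that $\operatorname{avg}_{B_r(p)}h\circ\log_p=o(r)$ as $r\to0$.

If $h\ne0$, then $h$ takes a value $\delta\in(0,2]$ at the direction of some unit speed geodesic $\gamma$ from $p$. The function $h\circ\log_p$ is nonnegative and 4-Lipschitz. So it is at least $\delta r/4$ on $B_{\delta r/16}(\gamma(r/2))\subset B_r(p)$. By (2), its average over $B_r(p)$ is at least $(\delta/32)^\nu\delta r/4$ for all small $r$. This contradiction proves the claim.

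Thus $\ell_v=-\ell_w$ is both concave and convex, and so every $\ell_\xi$ is affine along geodesics. By symmetry of $\langle\cdot,\cdot\rangle$, it follows that $\ell_\xi+\ell_\eta=\ell_{2\zeta}$, where $\zeta$ is the midpoint of $[\xi,\eta]$. The set $\{\ell_\xi:\xi\in T_p\}$ is therefore closed under sums, nonnegative multiples and negation. It is a vector space of functions.

The cone formula
$$d(\xi,\eta)^2=\langle\xi,\xi\rangle-2\langle\xi,\eta\rangle+\langle\eta,\eta\rangle$$
shows that $\xi\mapsto\ell_\xi$ is injective. Transfer the linear structure to $T_p$ through this map. Then $\langle\cdot,\cdot\rangle$ is linear in the first variable, symmetric and positive definite, and it induces the metric. The dimension is finite because $\Sigma_p$ is compact. ∎

## 5. The manifold structure

**Proposition 5.** *Let $q\in G$, $n=\dim T_q$ and $B=B_{1/2}(q)$. There is a homeomorphism from $B$ to the closed disc $D\subset\mathbb R^n$. It sends $q$, and $[q,x]\setminus\{x\}$ for every $x\in B$, into the interior of $D$.*

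*Proof.* Let $L=\log_q:B\to T_q=\mathbb R^n$ and $\Omega=L(B)$. The map $L$ is 2-Lipschitz.

*Step 1: $\Omega$ is a neighbourhood of $0$.* We construct a continuous approximate right inverse of $L$. Put $\varepsilon=1/18$. Choose initial velocities $\xi_1,\dots,\xi_k$ of geodesics from $q$ such that every point of $D$ is within $\varepsilon$ of some $\xi_i$. For small $t>0$, the points $x_i\in B$ reached at time $t$ satisfy
$$L(x_i)=t\xi_i,\qquad d(x_i,x_j)\le t\big(|\xi_i-\xi_j|+\varepsilon\big).$$
Choose continuous functions $\chi_i:D\to[0,1]$ that equal $0$ where $|\xi-\xi_i|\le\varepsilon$ and $1$ where $|\xi-\xi_i|\ge2\varepsilon$. Define continuous maps $f_i:D\to B$ by
$$f_0(\xi)=q,\qquad f_i(\xi)=\Phi^{x_i}_{\chi_i(\xi)}\big(f_{i-1}(\xi)\big).$$

Given $\xi\in D$, pick $j$ with $|\xi-\xi_j|\le\varepsilon$. Then $f_j(\xi)=x_j$. Each later step either does nothing or moves the point towards some $x_i$ with $|\xi_i-\xi_j|\le3\varepsilon$. So the point stays in the convex ball $B_{4\varepsilon t}(x_j)$, and
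$$|t^{-1}L(f_k(\xi))-\xi|\le8\varepsilon+\varepsilon=\tfrac12 .$$
By (B), $\Omega\supset\frac t2D$.

*Step 2: $L$ is injective.* Only $q$ is mapped to $0$. Suppose $L(x)=L(y)\ne0$. By Step 1, there is $b\in B$ such that $L(b)$ is a negative multiple of $L(x)$. Then $[b,q]\cup[q,x]$ and $[b,q]\cup[q,y]$ are geodesics of equal length, so $x=y$ by Lemma 1. Since $B$ is compact, $L:B\to\Omega$ is a homeomorphism.

*Step 3: $s\Omega\subset\operatorname{int}\Omega$ for $0\le s<1$.* Let $x\in B$. The map
$$L\circ\Phi^x_{1-s}\circ L^{-1}:\Omega\to\Omega$$
is continuous, is injective by Lemma 1, and sends $0$ to $sL(x)$. Since $0\in\operatorname{int}\Omega$, invariance of domain gives $sL(x)\in\operatorname{int}\Omega$.

*Step 4: radial rescaling.* The gauge $\lambda(\xi)=\inf\{s>0:\xi\in s\Omega\}$ is finite, positively homogeneous, and positive away from $0$. By Step 3, $\{\lambda\le1\}=\Omega$ is closed and $\{\lambda<1\}=\operatorname{int}\Omega$ is open. So $\lambda$ is continuous. Hence $\xi\mapsto\lambda(\xi)\xi/|\xi|$, with $0\mapsto0$, is a homeomorphism $\Omega\to D$ that takes $\operatorname{int}\Omega$ to $\operatorname{int}D$. Compose it with $L$. ∎

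Since $G$ is dense, the open balls of radius $1/2$ centred in $G$ cover $X$. So **$X$ is a manifold with boundary**, and $G\subset\operatorname{Int}X$. As $X$ is connected, it has a single dimension $n$, and $T_q=\mathbb R^n$ for all $q\in G$.

**Geodesics extend through interior points, and $G=\operatorname{Int}X$.** Let $p\in\operatorname{Int}X$ and $0<d(a,p)\le1/2$. Identify a small neighbourhood of $p$ with $\mathbb R^n$, so that $p=0$. As $t\to1$, the maps $\Phi^a_t$ converge to the identity uniformly on $D$. By (B), $p=\Phi_t^a(x)$ for some $x$ and some $t<1$. Thus $[a,p]$ extends beyond $p$, and $\uparrow_p^a$ has an antipode. Since $a$ was arbitrary, $p\in G$.

**$G$ is convex.** Let $\gamma:[0,l]\to X$ be a unit speed geodesic with $\gamma(s)\in G$ for some $s$. By Proposition 5, $\gamma(s')\in\operatorname{Int}X=G$ for all $s'\in(0,l)$ with $|s'-s|<1/2$. Repeating this finitely many times gives $\gamma((0,l))\subset G$.

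## 6. The Riemannian metric

Fix $p\in G$, and choose $0<\rho\le1/10$ with $B_{2\rho}(p)\subset G$. Extendibility, completeness and (C1) give:

**(E)** Every geodesic of length at most $1/2$ that ends in $B_\rho(p)$ can be prolonged by length $\rho$ as a geodesic.

For $x\in G$, write $\nabla d_a(x)=-\uparrow_x^a\in T_x$. Extend this notation linearly to linear combinations of distance functions.

**Lemma 6.** *Let $u$ and $u'$ be finite linear combinations of functions $d_a$ with $0<d(a,p)<1/4$.*

*(a) There is a constant $C$ such that, for all $x,y$ near $p$,*
$$|u(y)-u(x)-\langle\nabla u(x),\log_xy\rangle|\le C\,d(x,y)^2.$$

*(b) The function $\langle\nabla u,\nabla u'\rangle$ is Lipschitz near $p$.*

*Proof.* Put $r=d(x,y)>0$. We take $x,y$ so close to $p$ that $d(p,x)+3r\le\rho$.

(a) We may assume that $u=d_a$ and $d(a,x)\ge d(a,p)/2$. Prolong $[a,x]$ by $\rho$ to $[a,b]$, and consider the excess
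$$e=d_a+d_b-d(a,b).$$
It is nonnegative, convex on $B_{3r}(x)$, and zero at $x$. The two remainders
$$d_a(y)-d_a(x)+\langle\uparrow_x^a,\log_xy\rangle,\qquad d_b(y)-d_b(x)+\langle\uparrow_x^b,\log_xy\rangle$$
are nonnegative by (1). Their sum is $e(y)$, since $\uparrow_x^b=-\uparrow_x^a$. So it suffices to prove $e(y)\le Cr^2$.

Lemma 3 gives $\operatorname{avg}_{B_{3r}(x)}e\le C'r^2$, with $C'$ independent of $x$ and $y$. To turn this into a pointwise bound, suppose $e(y)>0$ and let
$$Z=\{z\in B_{3r}(x):e(z)\le e(y)/2\}.$$
This compact convex set contains $x$ but not $y$. Let $c\in Z$ be nearest to $y$, so that $0<d(c,y)\le r$. Prolong $[c,y]$ to a geodesic $[c,w]$ of length $r$.

For $z\in Z$, the minimum of $d_y$ on $[c,z]$ is attained at $c$. Hence $\langle\uparrow_c^w,\log_cz\rangle=\langle\uparrow_c^y,\log_cz\rangle\le0$ by (C3), and (1) gives $d(w,z)\ge r$. Since $d(w,x)\le2r$, we conclude that $B_{r/2}(w)\subset B_{3r}(x)\setminus Z$. By (2),
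$$12^{-\nu}\,e(y)/2\le\operatorname{avg}_{B_{3r}(x)}e\le C'r^2.$$

(b) By polarization, it suffices to show that the bounded function $|\nabla u|$ is Lipschitz. By Step 1 of Proposition 5, every direction at $y$ is the direction of a geodesic. So by (E) there is a point $w$ with $d(y,w)=r$ and $\langle\nabla u(y),\log_yw\rangle=r|\nabla u(y)|$. Apply (a) to the pairs $(y,w)$, $(x,w)$ and $(x,y)$, and then apply (C2) on $B_{2r}(x)$:
$$\begin{aligned}r|\nabla u(y)|&\le u(w)-u(y)+Cr^2\\&\le\langle\nabla u(x),\log_xw-\log_xy\rangle+6Cr^2\\&\le(1+4r^2)\,r\,|\nabla u(x)|+6Cr^2.\end{aligned}$$
Divide by $r$, and then exchange the roles of $x$ and $y$. ∎

**Charts.** Choose $a_1,\dots,a_n$ with $0<d(a_i,p)<1/4$ whose directions form a basis of $T_p$. We work in a neighbourhood of $p$ on which $0<d_{a_i}<1/4$. Put
$$F=(d_{a_1},\dots,d_{a_n}),\qquad A_x:T_x\to\mathbb R^n,\quad A_x\xi=\big(\langle\nabla d_{a_i}(x),\xi\rangle\big)_{i=1}^n.$$
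The Gram matrix $A_xA_x^*=\big(\langle\nabla d_{a_i}(x),\nabla d_{a_j}(x)\rangle\big)_{ij}$ is Lipschitz in $x$ by Lemma 6(b), and it is invertible at $p$. Recall that $\dim T_x=n$. So near $p$ the inverse $A_x^{-1}$ exists and is bounded, and
$$g(x)=(A_xA_x^*)^{-1}$$
is positive definite and Lipschitz in $x$. Its norm is $|\zeta|_{g(x)}=|A_x^{-1}\zeta|$.

By Lemma 6(a), uniformly for $x,y$ near $p$,
$$\log_xy=A_x^{-1}\big(F(y)-F(x)\big)+O\big(d(x,y)^2\big).\tag{4}$$
Taking norms,
$$d(x,y)=|F(y)-F(x)|_{g(x)}+O\big(d(x,y)^2\big).\tag{5}$$
Hence $F$ is bi-Lipschitz on a small open neighbourhood of $p$. Its image is open by invariance of domain. These maps $F$ are our charts, and $g$ is Lipschitz in them.

**Transition maps.** Let $d_a$ be a coordinate of another chart. By Lemma 6(a) and (4), $d_a\circ F^{-1}$ is differentiable on the overlap. Its Euclidean gradient at $F(x)$ is
$$(A_x^{-1})^*\nabla d_a(x)=g(x)\,A_x\nabla d_a(x).$$
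The entries of $A_x\nabla d_a(x)$ are $\langle\nabla d_{a_i}(x),\nabla d_a(x)\rangle$, so this gradient is locally Lipschitz by Lemma 6(b). The atlas is therefore $C^{1,1}$.

**The distance.** By (5), the $g$-speed of a curve equals its metric speed wherever the curve is differentiable in a chart. So $g$ is a tensor independent of the chart, and $g$-length equals $d$-length for Lipschitz curves in $G$. Since $G$ is convex, $g$ induces $d$ on $G$.

## 7. Regular points

We prove $G\subset\mathcal R_n$ with the stronger definition of regularity, and $\mathcal R\subset G$ with the weaker one.

**Proposition 7.** *Every measured blow-up at $p\in G$ is $\mathbb R^n$ with a multiple of Lebesgue measure.*

*Proof.* By (5) and the continuity of $g$, every metric blow-up is $(\mathbb R^n,|\cdot|_{g(p)})$.

Take $\rho$ as in Section 6. For distinct $x,y\in B_\rho(p)$, prolong $[x,y]$ by $\rho$ to $[x,b]$. The contraction towards $b$ that sends $x$ to $y$ maps $B_s(x)$ into $B_s(y)$ for $s\le1/2$. So by (M),
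$$m(B_s(y))\ge\big(1+d(x,y)/\rho\big)^{-\nu}m(B_s(x)).$$
The factor tends to $1$ as $x,y\to p$. Hence any blow-up measure $\mu$ gives equal mass to balls of equal radius. The convolutions of $\mu$ with normalized indicator functions of balls are therefore constant. They converge weakly to $\mu$ as the radius tends to $0$, so $\mu$ is a multiple of Lebesgue measure. ∎

**Proposition 8.** *If every metric blow-up at $p$ is $\mathbb R^k$, then $p\in G$.*

*Proof.* Here $k\ge1$, since $X$ is geodesic and not a point. By (3) and Gromov's precompactness theorem, $(X,d/r,p)\to(\mathbb R^k,0)$ as $r\to0$. Let $S_r$ be the sphere $\{d_p=r\}$ with the metric $d/r$. Since $X$ is geodesic, $S_r$ converges to the unit sphere $\mathbb S^{k-1}$ with its chordal metric.

Define the *defect* of a continuous map $f$ between compact metric spaces to be $\max_{x,y}\big(d(x,y)-d(fx,fy)\big)$. The map $\Phi^p_t:S_r\to S_{tr}$ is $(1+r^2)$-Lipschitz by (C2). Its defect is continuous in $t\in(0,1]$ and vanishes at $t=1$.

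Suppose $p\notin G$. Then the direction $v$ of some unit speed geodesic $\gamma$ from $p$ has no antipode. By compactness, there is $\varepsilon\in(0,1)$ such that every $w\in\Sigma_p$ is within $2-2\varepsilon$ of $v$ in the metric of $T_p$.

For small $r$, some $y\in S_r$ is at distance greater than $2-\varepsilon$ from $\gamma(r)$ in $S_r$. As $t\to0$, the distance between the images of these two points in $S_{tr}$ tends to the distance in $T_p$ between $v$ and $\uparrow_p^y$. This is at most $2-2\varepsilon$. So the defect exceeds $\varepsilon$ for small $t$, and it equals $\varepsilon$ for some $t=t_r$.

By the Arzelà–Ascoli theorem, along a sequence $r\to0$ the maps $\Phi^p_{t_r}$ converge to a 1-Lipschitz map $f:\mathbb S^{k-1}\to\mathbb S^{k-1}$ with defect exactly $\varepsilon$. There are two cases.

- If $f$ is onto, its defect is $0$, because a 1-Lipschitz map of a compact metric space onto itself is an isometry [BBI, Theorem 1.6.15].
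- If $f$ omits a point, it maps into a copy of $\mathbb R^{k-1}$. By the Borsuk–Ulam theorem it identifies two antipodal points, so its defect is $2$.

Both cases contradict $0<\varepsilon<1$. ∎

Thus $\mathcal R\subset G\subset\mathcal R_n$. The sets $\mathcal R_k$ are disjoint, so
$$\mathcal R=\mathcal R_n=G=\operatorname{Int}X,\qquad\mathcal R_k=\varnothing\quad(k\ne n).$$
Together with Lemma 2 and Sections 5 and 6, this proves parts 1–4 of the Theorem.

## 8. The geometric boundary

In [KKK], a one-dimensional cone *has boundary* if it is a half-line. A cone $C(\Sigma)$ of higher dimension has boundary if $C(\Sigma_w\Sigma)$ does for some $w\in\Sigma$, where $\Sigma_w\Sigma$ is the space of directions of $\Sigma$ at $w$. The geometric boundary of $X$ consists of the points $p$ for which $T_p$ has boundary.

Unwinding the recursion, $p$ is a geometric boundary point exactly when some chain
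$$\Sigma^0=\Sigma_p,\qquad\Sigma^{j+1}=\Sigma_{w_j}\Sigma^j\quad(w_j\in\Sigma^j)$$
reaches a one-point space.

Every $\Sigma^j$ is CAT(1) by (C4). Near $w_j$, the cone metric of $C(\Sigma^j)$ is asymptotic to the product metric of $\mathbb R\times\Sigma^j$. So the tangent cone of $\mathbb R^j\times C(\Sigma^j)$ at $(0,w_j)$ is $\mathbb R^{j+1}\times C(\Sigma^{j+1})$. The packing bound (3) passes to tangent cones, so it holds in all these products. It follows that each $\Sigma^j$ is compact. It also follows that $j\le\nu$, since (3) fails in $\mathbb R^j$ for $j>\nu$.

If $p\in G$, each $\Sigma^j$ is a round sphere or is empty. So no chain reaches a one-point space.

If $p\notin G$, then $\Sigma^0$ contains a point without an antipode. Suppose that $\Sigma^j$ contains such a point $v$ and that $\Sigma^j\ne\{v\}$. Choose $w_j$ farthest from $v$, so that $0<d(v,w_j)<\pi$. By (C3), every direction at $w_j$ makes an angle of at most $\pi/2$ with $\uparrow_{w_j}^v$. Thus $\Sigma^{j+1}$ again contains a point without an antipode. Since $j\le\nu$, this process stops, and it can stop only at a one-point space.

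The geometric boundary is therefore $X\setminus G=\partial X$. This proves part 5 and completes the proof of the Theorem. ∎
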